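\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\begin{document}

\title{Classification of Frobenius integrable quasi-St\"ackel systems of Benenti type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify Frobenius integrable systems of $n\ge4$ non-autonomous Hamiltonians that are quadratic in momenta and whose leading parts form a St\"ackel system of Benenti type. No ansatz is made for the metric functions, the magnetic terms, the potentials or the dependence on times. Up to changes of times and gauge, M\"obius and scaling transformations, every such system is either an autonomous separable system or an isomonodromic system of Garnier type. The latter are labelled by partitions of $n+3$, depend on $n+3$ constants and are given by closed formulas. The systems of B\l aszak, Marciniak and Doma\'nski correspond to partitions with at most two parts. In the autonomous case we conclude that all magnetic terms can be gauged away, which settles a problem left open by Marikhin. The bound $n\ge4$ is sharp. Finally, we show that for $n=1$ our formulas contain the Painlev\'e equations $P_V$ and $P_{VI}$.
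\end{abstract}

\section{Introduction}

Hamiltonians quadratic in momenta occur in two integrable settings that are usually treated by different methods. St\"ackel systems are autonomous and are solved by separation of variables. The Painlev\'e equations and their many-variable relatives are non-autonomous and come from isomonodromic deformations. B\l aszak, Marciniak and Doma\'nski \cite{I} found a way of passing from the first setting to the second. In this paper we determine everything that such a passage can produce.

We first recall the terminology. Let $H_1,\dots,H_n$ depend on canonical coordinates $(\lambda,\mu)$, with $\{\lambda_i,\mu_j\}=\delta_{ij}$, and on times $t=(t_1,\dots,t_n)$. The equations $\partial\lambda_i/\partial t_r=\partial H_r/\partial\mu_i$, $\partial\mu_i/\partial t_r=-\partial H_r/\partial\lambda_i$ are of \emph{Painlev\'e type} in the sense of \cite{I} if they have two properties.
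\begin{enumerate}
\item They are \emph{Frobenius integrable}:
\begin{equation}
\frac{\partial H_r}{\partial t_s}-\frac{\partial H_s}{\partial t_r}+\{H_r,H_s\}=0,\qquad r,s=1,\dots,n. \label{frob}
\end{equation}
(A right-hand side depending only on $t$ can be removed by adding functions of $t$ to the $H_r$.)
\item They have an \emph{isomonodromic Lax representation}
\begin{equation}
\frac{dL}{dt_r}=[U_r,L]+\frac{\partial U_r}{\partial x} \label{lax}
\end{equation}
with matrices $L,U_r$ rational in a spectral parameter $x$.
\end{enumerate}

The construction in \cite{I}, which builds on \cite{MB,BMS}, starts from the Benenti system with metric function $x^m$, $0\le m\le n+1$. Prescribed terms linear in momenta and a Laurent polynomial potential are added to it, and the dependence on times is found by solving a system of PDEs recursively. This gives one $(n+3)$-parameter family satisfying (\ref{frob}) for each $m$, and for $n=1$ it gives $P_I$--$P_{IV}$. Lax representations and quantization were supplied in \cite{II,III}.

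A larger supply of examples comes from isomonodromy: the Garnier system \cite{Gar,IKSY} and its confluences. Their Hamiltonians were computed by Kimura for $n=2$ \cite{Kim}, and for arbitrary $n$ by Komyo \cite{Kom} and by Marchal, Orantin and Alameddine \cite{MOA,MA}. These works start from a linear problem. They do not ask which Hamiltonians satisfy (\ref{frob}).

That question has been studied for autonomous systems. Marikhin and Sokolov treated $n=2$ \cite{MS}. Marikhin \cite{Mar} classified the commuting Hamiltonians with Benenti leading part for $n=3$, and left $n\geq4$ open. To our knowledge no classification has been available for $n\ge4$, with or without explicit dependence on times.

Our main result, Theorem \ref{main}, is such a classification. For $n\ge4$, a Frobenius integrable system with Benenti leading part is equivalent either to an autonomous separable system or to a system of Garnier type. Thus, outside the separable case, the first property above implies the second. It also forces the metric function to be a polynomial and the potential to be rational. The systems of Garnier type are isomonodromy equations of the kind studied in the works just cited, and we do not claim them as new equations. What is new is that there are no others.

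Several tools have a history. Relation (\ref{GT}) below is that of a Gibbons--Tsarev structure in the sense of Odesskii \cite{Od}, and Lemma \ref{basic} resembles Dub\'edat's commutation relations \cite{Dub}. Our description of the times by jets of local coordinates is a genus zero instance of Virasoro uniformization \cite{BS}. Appendix B uses the standard splitting argument for singular foliations \cite{AS}, and its treatment of potentials was suggested by the study of subalgebras of finite codimension in the Witt algebra \cite{PS}. Everything we need is proved below.

The plan is as follows. Section \ref{s2} defines the class of systems and rewrites the Frobenius condition. Section \ref{s3} constructs the systems of Garnier type and their Lax representations. Section \ref{s4} contains the classification and its consequences. Section \ref{s5} shows that it fails for $n=2,3$, and Section \ref{s6} derives $P_V$ and $P_{VI}$. The longer proofs are in two appendices.

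\section{Quasi-St\"ackel systems and the Frobenius condition}\label{s2}

All functions are holomorphic and all statements are local. The coordinate $\lambda_i$ ranges over a disc $U_i\subset\mathbb C$, the discs are pairwise disjoint, and $t$ ranges over a polydisc $\cT$ with centre $t^0$. These sets are shrunk when necessary. We write $\partial_i=\partial/\partial\lambda_i$ and $\lambda_{ik}=\lambda_i-\lambda_k$.

A \emph{quasi-St\"ackel system of Benenti type} is defined by
\begin{equation}
\sum_{s=1}^n\lambda_i^{n-s}h_s=f_i(\lambda_i,t)\Big(\frac12\mu_i^2+\sum_{k=1}^nv_{ik}(\lambda,t)\mu_k+V_i(\lambda,t)\Big),\qquad
H_r=\sum_{s=1}^n\zeta_{rs}(t)h_s, \label{sys}
\end{equation}
where $i=1,\dots,n$, the $f_i$ have no zeros and the matrix $\zeta$ is invertible. The functions $f_i,v_{ik},V_i,\zeta_{rs}$ are otherwise arbitrary. In other words, the quadratic parts of the $H_r$ span a Benenti system for each $t$, and nothing is assumed about the lower order terms.

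Two systems are \emph{equivalent} if they are related by a composition of the following transformations:
\begin{itemize}
\item[(E1)] a change of times, with $\sum_rH_r\,dt_r$ kept fixed;
\item[(E2)] a gauge transformation $\mu_i\to\mu_i+\partial_iS$, $H_r\to H_r-\partial S/\partial t_r$, where $S=S(\lambda,t)$;
\item[(E3)] a time-dependent M\"obius transformation $\lambda_i\to M_t(\lambda_i)$, the same for all $i$, with $\sum_i\mu_i\,d\lambda_i-\sum_rH_r\,dt_r$ kept fixed;
\item[(E4)] a multiplication of all $\mu_i$ and $H_r$ by one nonzero constant.
\end{itemize}
They preserve the condition (\ref{frob}) and the form (\ref{sys}). For (E3) this is because a M\"obius substitution preserves the polynomials of degree less than $n$ up to a common factor.

\begin{problem}\label{prob}
Find all Frobenius integrable systems (\ref{sys}) up to equivalence.
\end{problem}

Define a frame $Y_1,\dots,Y_n$ on $\cT$ by $\partial/\partial t_r=\sum_s\zeta_{rs}Y_s$, and put
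\[
P(x)=\sum_{s=1}^nx^{n-s}Y_s,\qquad \xi_i(x)=\frac{P(x)}{f_i(x,t)},\qquad X_i=\xi_i(\lambda_i)+\sum_kv_{ik}\partial_k .
\]
Vector fields on $\cT$ act with the variables $x,y,z$ held fixed, and a prime denotes the derivative in such a variable. The values of $P$ at any $n$ distinct points form a frame on $\cT$. The data $\xi_i,v_{ik},V_i$ determine the $H_r$.

Let $p_r$ be the momentum conjugate to $t_r$. We identify vector fields in $(\lambda,t)$ with functions linear in $(\mu,p)$. We write $[\,\cdot\,,\cdot\,]$ for the Poisson bracket on the extended phase space, with the sign for which it extends the Lie bracket. Then (\ref{sys}) says that the functions
\[
\Phi_i=\tfrac12\mu_i^2+X_i+V_i=\sum_r\xi_i^r(\lambda_i)\,(p_r+H_r)
\]
vanish on the submanifold $\Sigma=\{p_r=-H_r\}$. Transformation (E2) changes only $v_{ii}$ and $V_i$, replacing them by $v_{ii}-\partial_iS$ and $V_i+\frac12(\partial_iS)^2-X_iS$.

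\begin{lemma}\label{basic}
The system (\ref{sys}) is Frobenius integrable if and only if the following hold for all $i\neq j$:
\begin{itemize}
\item[(a)] $\partial_iv_{jj}=\partial_jv_{ii}$, and $\partial_iv_{jk}=0$ for $k\ne i,j$;
\item[(b)] $[X_i,X_j]+2(\partial_jv_{ij})X_j-2(\partial_iv_{ji})X_i=(\partial_jV_i)\partial_j-(\partial_iV_j)\partial_i$;
\item[(c)] $X_iV_j+2(\partial_jv_{ij})V_j=X_jV_i+2(\partial_iv_{ji})V_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The left side of (\ref{frob}) is $[p_s+H_s,p_r+H_r]$, which does not depend on $p$. Hence (\ref{frob}) holds if and only if all $[\Phi_i,\Phi_j]$ vanish on $\Sigma$. We have
\begin{align*}
[\Phi_i,\Phi_j]={}&\mu_i\sum_k(\partial_iv_{jk})\mu_k-\mu_j\sum_k(\partial_jv_{ik})\mu_k\\
&+[X_i,X_j]+\mu_i\partial_iV_j-\mu_j\partial_jV_i+X_iV_j-X_jV_i .
\end{align*}
The coefficients of the $p_r$ here do not depend on $\mu$. So the bracket vanishes on $\Sigma$ if and only if it equals $\sum_kc_k(\lambda,t)\Phi_k$ for some $c_k$. The coefficients of $\mu_k^2$ give $c_i=2\partial_iv_{ji}$, $c_j=-2\partial_jv_{ij}$ and $c_k=0$ otherwise. The remaining terms of degrees two, one and zero give (a), (b) and (c).
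\end{proof}

By (a), the $v_{ii}$ form a gradient, so (E2) can replace them by any other gradient. Also by (a), $v_{ik}$ with $k\neq i$ depends only on $\lambda_i,\lambda_k,t$. We put
\[
Z_{ik}(x)=\xi_i(x)+v_{ik}(x,z)\,\partial_z,\qquad \cL_u\eta=u\eta'+2u'\eta .
\]
Thus $\cL_u$ is the Lie derivative of the quadratic differential $\eta(x)dx^2$ along $u(x)\partial_x$. We also apply it to families of vector fields, on which it acts through the parameter. With $x=\lambda_i$, $y=\lambda_j$, $z=\lambda_k$, the components of (b) along $t$ and along $\lambda_k$, $k\ne i,j$, read
\begin{equation}
[Z_{ik}(x),Z_{jk}(y)]+\big(\cL_{v_{ij}(x,\cdot)}Z_{jk}\big)(y)-\big(\cL_{v_{ji}(y,\cdot)}Z_{ik}\big)(x)=0. \label{Zrel}
\end{equation}
Under (E1)--(E3) the object $Z_{ik}(x)dx^2$ transforms as a tensor, with $M_t$ acting on both $x$ and $z$. Under (E4) it is multiplied by a constant.

Given one kernel $v(x,z)$, we write
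\[
\delta\eta(x,y)=\big(\cL_{v(x,\cdot)}\eta\big)(y)-\big(\cL_{v(y,\cdot)}\eta\big)(x).
\]
If all $Z_{ik}$ are constant nonzero multiples of one family $Z(x)=\xi(x)+v(x,z)\partial_z$, with factors depending only on $i$, then (\ref{Zrel}) becomes
\begin{equation}
[Z(x),Z(y)]+\delta Z(x,y)=0. \label{GT}
\end{equation}

\section{Frobenius integrable systems of Garnier type}\label{s3}

Let $n\ge1$. Choose effective divisors on $\mathbb P^1$,
\[
D=\sum_am_a[a],\qquad D_0=\sum_a\nu_a[a]\le D,\qquad \deg D=n+3,\quad \deg D_0=3,\quad \nu_\infty\geq1,
\]
and put
\begin{equation}
f(x)=\prod_{a\ne\infty}(x-a)^{m_a},\qquad g(x)=\prod_{a\ne\infty}(x-a)^{\nu_a},\qquad v(x,z)=\frac{g(z)}{g(x)(x-z)}. \label{kernel}
\end{equation}
Note that $\deg g\le2$. A nonzero holomorphic vector field on $\mathbb P^1$ has only two zeros. Hence $v(x,z)\partial_z$ is the only meromorphic vector field that has polar part $(x-z)^{-1}\partial_z$ and vanishes on $D_0$. Note also that $\eta(x)dx^2$ has poles bounded by $D$ if and only if $f\eta$ is a polynomial of degree less than $n$.

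For each point $a$ of $D$ let $z_a=z-a$, or $z_a=1/z$ if $a=\infty$, and introduce the local coordinate
\[
w_a=z_a+\sum_{\max(1,\nu_a)\le k<m_a}t_{a,k}\,z_a^k,\qquad t_{a,1}\ne-1 .
\]
The \emph{times} are the coefficients $t_{a,k}$ and the positions of those points $a$ for which $\nu_a=0$. There are $\sum_a(m_a-\nu_a)=n$ of them. We define $Z(x)=\xi(x)+v(x,z)\partial_z$, where the vector field $\xi(x)$ on the space of times is determined by
\begin{equation}
Z(x)\,w_a=O(z_a^{m_a})\qquad\text{for all }a. \label{jets}
\end{equation}
In Appendix A we check that this definition makes sense and that $\xi(x)=P(x)/f(x)$ for some frame $Y_s$.

Finally, choose $n+3$ constants $c_{a,j}$ and put
\begin{equation}
q_a(w)=\sum_{j=m_a+1}^{2m_a}c_{a,j}w^{-j},\qquad
\sigma(x,t)=\sum_a\Res_{z=a}\,q_a(w_a)\,\big(Z(x)w_a\big)\,w_a'\,dz. \label{sigma}
\end{equation}
The \emph{system of Garnier type} with these data is given by $h(x)=\sum_sh_sx^{n-s}$ and
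\begin{align}
h(\lambda_i)&=f(\lambda_i)\Big(\frac12\mu_i^2-\frac1{g(\lambda_i)}\sum_{k\ne i}\frac{g(\lambda_i)\mu_i-g(\lambda_k)\mu_k}{\lambda_i-\lambda_k}-\sigma(\lambda_i,t)\Big), \label{G1}\\
H_r&=-\sum_a\Res_{x=a}\,\frac{\partial w_a(x)/\partial t_r}{w_a'(x)}\,\frac{h(x)}{f(x)}\,dx. \label{G2}
\end{align}
Here the $\lambda_i$ stay away from $D$.

\begin{theorem}\label{exist}
The system (\ref{G1})--(\ref{G2}) is Frobenius integrable. It is the system (\ref{sys}) with
\[
\xi_i=\xi,\qquad v_{ik}=v(\lambda_i,\lambda_k)\ \ (k\neq i),\qquad v_{ii}=-\sum_{k\ne i}\frac1{\lambda_{ik}},\qquad V_i=-\sigma(\lambda_i,t).
\]
Moreover,
\begin{equation}
\sigma(x,t)=\frac1{g(x)}\sum_a\big[g\,q_a(w_a)\,w_a'^{\,2}\big]_a(x)+\frac{\pi(x,t)}{f(x)}, \label{sigma2}
\end{equation}
where $[\,\cdot\,]_a$ is the principal part at $a$ (the polynomial part if $a=\infty$) and $\pi$ is a polynomial in $x$ of degree less than $n$.
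\end{theorem}

The term $\pi/f$ only adds functions of $t$ to the Hamiltonians. To state the Lax representation, put
\[
N(x)=\sum_k\frac1{x-\lambda_k}-\frac{g'(x)}{g(x)},\qquad Q(x)=\sum_kv(x,\lambda_k)\mu_k-\frac{h(x)}{f(x)}-\sigma(x,t).
\]
Let $\cD_i=\sum_r\xi^r(\lambda_i)\,d/dt_r$, where $d/dt_r$ is the total derivative at fixed $x$.

\begin{theorem}\label{laxthm}
Along the solutions of the system (\ref{G1})--(\ref{G2}), the linear equations
\begin{equation}
\psi''-N\psi'+\tfrac12Q\psi=0,\qquad \cD_i\psi=-v(\lambda_i,x)\psi'+\frac{\mu_i}{2(\lambda_i-x)}\,\psi \label{lin}
\end{equation}
are compatible for each $i$. Written for the vector $(\psi,\psi')$, they give a representation (\ref{lax}) with rational $2\times2$ matrices.
\end{theorem}

Conversely, (\ref{lax}) gives back the equations of motion, since $\lambda_k$ is a pole of $N$ and $\mu_k$ is the residue of $Q$ there. Both theorems are proved in Appendix~A.

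\begin{example}
If all $m_a=1$ and $D_0=[0]+[1]+[\infty]$, the times are the remaining points of $D$ and $H_r=h(t_r)/f'(t_r)$. The first equation in (\ref{lin}) is then Fuchsian. This is the case of the classical Garnier system.
\end{example}

\begin{example}
Let $n=2$, $D=5[\infty]$ and $w_\infty=z^{-1}-t_2z^{-3}-t_1z^{-4}$. Then $f=g=1$ and $\xi(x)=x\,\partial_{t_1}+\partial_{t_2}$. With $a_\alpha=c_{\infty,\alpha+4}$, formula (\ref{sigma2}) gives, up to terms of degree at most one,
\begin{align*}
\sigma={}&a_6x^6+a_5x^5+(a_4+4a_6t_2)x^4+(a_3+3a_5t_2+2a_6t_1)x^3\\
&+(a_2+2a_4t_2+a_5t_1+4a_6t_2^2)x^2 .
\end{align*}
These are the coefficients found recursively in \cite[(5.1)]{I}.
\end{example}

\section{Classification of Frobenius integrable quasi-St\"ackel systems}\label{s4}

We can now solve Problem \ref{prob} for $n\geq4$.

\begin{theorem}\label{main}
Let $n\ge4$. A system (\ref{sys}) is Frobenius integrable if and only if it is equivalent to one of the following:
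\begin{itemize}
\item[(i)] an autonomous St\"ackel system
\[
\sum_s\lambda_i^{n-s}H_s=f_i(\lambda_i)\big(\tfrac12\mu_i^2+V_i(\lambda_i)\big),\qquad i=1,\dots,n;
\]
\item[(ii)] a system of Garnier type (\ref{G1})--(\ref{G2}).
\end{itemize}
The two cases exclude each other. In case (ii) the partition $(m_a)$ of $n+3$ is an invariant of the system.
\end{theorem}

The proof rests on three lemmas. The first determines the terms linear in momenta. It is the only place where $n\ge4$ is needed.

\begin{lemma}\label{kern}
Let $n\ge4$ and let (\ref{sys}) be Frobenius integrable. Then there are constants $e_1,\dots,e_n$ and a polynomial $F(x,z)$, with coefficients holomorphic in $t$ and with $\deg_xF\le n$, $\deg_zF\le3$, such that
\[
v_{ik}(x,z)=\frac{F(x,z)}{f_i(x)(x-z)}\quad(k\ne i),\qquad F(x,x)=e_if_i(x).
\]
\end{lemma}

\begin{proof}
Fix $t$. The map $p\mapsto\pi=\langle p,P\rangle$ identifies the covectors at $t$ with the polynomials of degree less than $n$. Write
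\[
\langle p,[P(x),P(y)]\rangle=(x-y)\,\Gamma_\pi(x,y).
\]
Then $\Gamma_\pi$ is linear in $\pi$, symmetric in $x,y$, and of degree at most $n-2$ in each variable. Multiply the $t$-component of (\ref{Zrel}) by $f_i(x)f_j(y)$ and pair it with $p$. For $x\in U_i$, $y\in U_j$ and every $\pi$ we get
\begin{multline}
(x-y)\Gamma_\pi(x,y)+A_{ij}(x,y)\pi'(y)+B_{ij}(x,y)\pi(y)\\
-A_{ji}(y,x)\pi'(x)-B_{ji}(y,x)\pi(x)=0, \label{test}
\end{multline}
where
\[
A_{ij}=f_i(x)v_{ij}(x,y),\qquad B_{ij}=2\partial_yA_{ij}-\frac{A_{ij}f_j'(y)+P(x)f_j(y)}{f_j(y)} .
\]
We substitute three polynomials $\pi$ into (\ref{test}).

First take $\pi(z)=\pi_{x,y}(z)=(z-x)^2(z-y)$, which is allowed since $n\ge4$. This gives
\begin{equation}
A_{ij}=\frac{F(x,y)}{x-y},\qquad F(x,y)=-\Gamma_{\pi_{x,y}}(x,y). \label{Fdef}
\end{equation}
So $F$ is a polynomial that does not depend on $i,j$, and $\deg_xF\le n$.

Next take $\pi=z^{n-4}\pi_{x,y}$. This gives $y^{n-4}F(x,y)=-\Gamma_{z^{n-4}\pi_{x,y}}(x,y)$. The right side has degree at most $n-1$ in $y$, so $\deg_yF\le3$.

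Finally take $\pi=(z-x)^2$. After simplification we obtain
\[
\Gamma_{(z-x)^2}(x,y)+2F_y(x,y)=F(x,y)\frac{f_j'(y)}{f_j(y)}+(x-y)\frac{P(x)f_j(y)}{f_j(y)} .
\]
Both sides are polynomials in $x$, so we may put $x=y$. On the diagonal, $(\partial_x-\partial_y)\pi_{x,y}=-(z-y)^2$. Since $\Gamma_\pi$ is symmetric, (\ref{Fdef}) therefore gives $(F_x-F_y)(y,y)=\Gamma_{(z-y)^2}(y,y)$. Hence $f(y)=F(y,y)$ satisfies $f'=ff_j'/f_j$, that is, $f=e_j(t)f_j$.

It remains to show that $e_j$ is constant. The family $Z_{jk}$ does not depend on $k$, and $v_{jk}(y,z)$ equals $e_j/(y-z)$ plus a polynomial in $z$. So (\ref{Zrel}) holds for all $z$, as an identity of rational functions. With $u=v_{ij}(x,\cdot)$, the terms of its $z$-component that can be singular at $z=y$ are
\[
\frac{\xi_i(x)e_j}{y-z}+e_j\Big(\frac{u(z)-u(y)}{(y-z)^2}+\frac{2u'(y)-u'(z)}{y-z}\Big).
\]
The expression in parentheses is regular. Thus $\xi_i(x)e_j=0$ for all $x\in U_i$, and $e_j$ is constant.
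\end{proof}

The next two lemmas determine the times and the potentials. They are proved in Appendix B.

\begin{lemma}\label{times}
Let $F$ be a polynomial with $\deg_xF\le n$, $\deg_zF\le3$, such that $f(x)=F(x,x)$ has no zeros in $U_1$. Suppose that
\[
Z(x)=\frac{P(x)}{f(x)}+v(x,z)\partial_z,\qquad v(x,z)=\frac{F(x,z)}{f(x)(x-z)},
\]
satisfies (\ref{GT}). Then (E1) and (E3) bring $Z$ to the form of Section \ref{s3}. The divisor $D$ is the zero divisor of $f$, with $\infty$ counted $n+3-\deg f$ times. If $v$ already has the form (\ref{kernel}) for a fixed $D_0\le D$, then (E1) suffices.
\end{lemma}

\begin{lemma}\label{pot}
Let $n\ge2$, let $Z$ be as in Section \ref{s3}, and let $e_1,\dots,e_n$ be nonzero constants. Suppose that a system (\ref{sys}) with $Z_{ik}=e_iZ$ for $k\ne i$ is Frobenius integrable. Then all $e_i$ are equal, and (E2) and (E4) bring the system to the form (\ref{G1})--(\ref{G2}).
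\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The systems (i) satisfy the conditions of Lemma \ref{basic}, and the systems (ii) are covered by Theorem \ref{exist}. Conversely, let (\ref{sys}) be Frobenius integrable. In Lemma \ref{kern}, either all $e_i$ vanish or none does.

Suppose that none does. Then $Z_{ik}=e_iZ$ with $Z$ as in Lemma \ref{times}, and (\ref{Zrel}) gives (\ref{GT}). Lemmas \ref{times} and \ref{pot} show that we are in case (ii).

Suppose now that all $e_i$ vanish. Then $F(x,z)/(x-z)$ is a polynomial of degree less than $n$ in $x$ and at most two in $z$. Hence
\[
f_i(x)Z_{ik}(x)=\sum_sx^{n-s}\big(Y_s+b_s(z,t)\partial_z\big)
\]
with $b_s$ of degree at most two in $z$. The fields $Y_s+b_s\partial_z$ span a distribution on $\cT\times\mathbb P^1$. It contains all $Z_{ik}(x)$ and their $x$-derivatives, and for each $i$ it is spanned by the $Z_{ik}(x)$, $x\in U_i$. By (\ref{Zrel}) it is involutive. It is therefore a flat Riccati connection, and has a first integral $M_t(z)$ that is a M\"obius transformation of $z$. Applying (E3), we achieve $v_{ik}=0$ for $k\neq i$. Applying (E2), we achieve $v_{ii}=0$.

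Lemma \ref{basic} now says that $V_i=V_i(\lambda_i,t)$, and that the vector fields
\[
\hat\xi_i(x)=\xi_i(x)+V_i(x,t)\,\partial_\tau\qquad\text{on }\cT\times\mathbb C
\]
satisfy $[\hat\xi_i(x),\hat\xi_j(y)]=0$ for $i\ne j$. Let $\mathfrak g_i$ be the complex span of $\partial_\tau$ and the $\hat\xi_i(x)$, $x\in U_i$. Each $\mathfrak g_k$ contains a frame. A vector field commuting with a frame is determined by its value at one point, so the centralizer of $\mathfrak g_k$ has dimension at most $n+1$. For distinct $i,j,k$ it contains $\mathfrak g_i$ and $\mathfrak g_j$, whose dimensions are at least $n+1$. Hence all $\mathfrak g_i$ coincide and form an abelian Lie algebra of dimension $n+1$.

After a change of times this algebra has a basis $\partial_\tau$, $\partial_{t_r}+(\partial_{t_r}S)\partial_\tau$ with $S=S(t)$. Then $\xi_i(x)$ and $V_i-\xi_i(x)S$ do not depend on $t$. We remove $S$ by (E2), and a linear change of times gives (i).

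Finally, the presence of a pole of $v_{ik}(x,z)$ at $z=x$ is invariant under (E1)--(E4), and it separates (i) from (ii). In case (ii), $D$ is the polar divisor of $\xi_i(x)dx^2$, so its multiplicities are invariants.
\end{proof}

The first consequence answers the question left open in \cite{Mar}.

\begin{corollary}\label{auto}
Let $n\ge4$ and let $f_i,v_{ik},V_i$ be independent of $t$. Then the functions $h_s$ in (\ref{sys}) Poisson commute if and only if a shift $\mu_i\to\mu_i+\partial_iS(\lambda)$ turns them into a St\"ackel system (i).
\end{corollary}

\begin{proof}
Suppose that they commute, and let $\zeta$ be the identity. Then $\Gamma_\pi=0$, so (\ref{Fdef}) gives $v_{ik}=0$ for $k\ne i$. By Lemma \ref{basic}(a) a shift removes the $v_{ii}$, and then (b) gives $V_i=V_i(\lambda_i)$. The converse is clear.
\end{proof}

The second consequence concerns Problems 1 and 2 of \cite{I}, which ask for the admissible ordinary and magnetic potentials among Laurent polynomials. Here we allow arbitrary functions, and $n\ge2$ is enough. The choice of $v_{ik}$ in \cite[(3.3)]{I} is, in our normalization, $f_i=\lambda_i^m$ and
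\begin{equation}
v_{ik}=v(\lambda_i,\lambda_k)\ \ (k\ne i),\qquad v_{ii}=\frac{\ell(\lambda_i)}{g(\lambda_i)}-\sum_{k\ne i}\frac1{\lambda_{ik}}, \label{source}
\end{equation}
where $(g,\ell)$ is $(1,0)$ for $m=0$, $(x,m-1)$ for $1\le m\le n$, and $(x^2,(n-1)x)$ for $m=n+1$. The magnetic potentials of \cite{I} only change the $v_{ii}$.

\begin{corollary}\label{src}
Let $n\ge2$ and $0\le m\le n+1$. Let $f_i=\lambda_i^m$, let $v_{ik}$ for $k\ne i$ be as in (\ref{source}), and let $\zeta$, $v_{ii}$, $V_i$ be arbitrary. If the system is Frobenius integrable, then (E1) and (E2) turn it into a system of Garnier type with $D=m[0]+(n+3-m)[\infty]$. If the $v_{ii}$ are also as in (\ref{source}), then necessarily
\[
\lambda_i^mV_i=-\sum_{\alpha=-m}^{2n-m+2}c_\alpha(t)\lambda_i^\alpha
\]
with the same functions $c_\alpha$ for all $i$.
\end{corollary}

\begin{proof}
The $t$-component of (\ref{GT}) follows from Lemma \ref{basic}(b), and its $z$-component is the identity (\ref{vv}). Apply Lemma \ref{times} with $F=g(z)x^m/g(x)$, and then Lemma \ref{pot}.

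For the last claim, a shift of $\mu_i$ by $\ell(\lambda_i)/g(\lambda_i)$ removes $\ell$ from (\ref{source}). It changes $V_i$ by a constant multiple of $\lambda_i^{-2}$, which is zero for $m=0$. By Step 3 of the proof of Lemma \ref{pot}, we then have $V_i=-\sigma(\lambda_i,t)$, where $\sigma\,dx^2$ has poles bounded by $2D$. This is the stated range of exponents.
\end{proof}

Thus the families of \cite{I} are complete for their choice of metric and linear terms. Among all partitions of $n+3$ they account for those with at most two parts.

\section{Two- and three-dimensional systems}\label{s5}

The conclusion of Theorem \ref{main} is false for $n=2$ and $n=3$.

\begin{example}\label{ex3}
Let $n=3$ and consider the autonomous relations
\[
\sum_s\lambda_i^{3-s}H_s=\frac12\mu_i^2-\frac{\mu_1-\mu_2}{\lambda_1-\lambda_2}\quad(i=1,2),\qquad \sum_s\lambda_3^{3-s}H_s=\frac12\mu_3^2 .
\]
They are an instance of the non-symmetric family of \cite{Mar}. The conditions of Lemma \ref{basic} are trivial for pairs containing the index $3$. For the pair $(1,2)$, the $t$-components of (b) vanish because (\ref{delta}), with $g=1$, annihilates quadratic polynomials. The $\lambda_1$- and $\lambda_2$-components vanish by (\ref{diag}) for two particles. So the system is Frobenius integrable. But $v_{12}$ has a pole on the diagonal and $v_{13}$ does not, which is impossible in both (i) and (ii).
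\end{example}

\begin{example}
Let $n=2$. By the same computation, the relations
\[
\lambda_i^2H_1+H_2=\frac12\mu_i^2-\frac{\mu_1-\mu_2}{\lambda_1-\lambda_2},\qquad i=1,2,
\]
define commuting Hamiltonians. In the coordinates $x_i=\lambda_i^2$ they have the form (\ref{sys}) with
\[
f_i=4x_i,\qquad v_{12}=\frac{\sqrt{x_2}}{2x_1(\sqrt{x_1}-\sqrt{x_2})} .
\]
This function is not rational in $x_2$, whereas $v_{12}$ is rational for every system equivalent to (i) or (ii).
\end{example}

We do not classify the non-autonomous systems with $n=2,3$ beyond Corollary \ref{src}.

\section{One-dimensional systems and Painlev\'e equations}\label{s6}

For $n=1$ the system of Section \ref{s3} is $H=G\,(\frac12\mu^2-\sigma)$, where $\xi(\lambda)=G(\lambda,t)^{-1}\partial_t$. Eliminating $\mu$, we get
\begin{equation}
\ddot\lambda=\frac{G_\lambda}{2G}\dot\lambda^2+\frac{G_t}{G}\dot\lambda+G\,(G\sigma)_\lambda . \label{ode}
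\end{equation}
The partitions $(4)$, $(3,1)$ and $(2,2)$ correspond to the three cases that give $P_I$--$P_{IV}$ in \cite{I}. For the other two we take $D_0=[0]+[1]+[\infty]$, so that $g=x(x-1)$. At a point with $m_a=1$ we write $c_a$ for $c_{a,2}$.

For $D=[0]+2[1]+[\infty]$ we choose the time so that $w_1=(z-1)/t$. Then
\[
G=\frac{\lambda(\lambda-1)^2}{t},\qquad \sigma=\frac1{x(x-1)}\Big(c_\infty-\frac{c_0}x\Big)+\frac{c_{1,3}\,t}{(x-1)^3}+\frac{c_{1,4}\,t^2}{(x-1)^4}.
\]
Equation (\ref{ode}) is $P_V$ with the standard parameters $(\alpha,\beta,\gamma,\delta)=(c_\infty,-c_0,-c_{1,3},-c_{1,4})$.

For $D=[0]+[1]+[t]+[\infty]$ we have, up to a term that does not affect the dynamics,
\[
G=\frac{\lambda(\lambda-1)(\lambda-t)}{t(t-1)},\qquad \sigma=\frac1{x(x-1)}\Big(c_\infty-\frac{c_0}x+\frac{c_1}{x-1}+\frac{c_t\,t(t-1)}{(x-t)^2}\Big).
\]
Equation (\ref{ode}) is $P_{VI}$ with $(\alpha,\beta,\gamma,\delta)=(c_\infty,-c_0,c_1,-c_t)$.

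\appendix
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A}

Here we prove Theorems \ref{exist} and \ref{laxthm}.

\medskip\noindent\textbf{The vector field $\xi$.}
Assign to a tangent vector $Y$ of the space of times the vector fields $-(Yw_a/w_a')\partial_z$, taken modulo $z_a^{m_a}\partial_{z_a}$. By the form of $w_a$, this is an isomorphism onto the $n$-dimensional space of jets of vector fields on $D$ that vanish on $D_0$. Condition (\ref{jets}) says that $\xi(x)$ corresponds to the jets of $v(x,z)\partial_z$. At a finite point $a$ and at $\infty$ these jets are
\begin{equation}
g(z)\sum_{l=1}^{m_a-\nu_a}\frac{(z-a)^{l-1}}{g(x)(x-a)^l}\,\partial_z,\qquad
-g(z)\sum_{l=0}^{m_\infty-\nu_\infty-1}\frac{x^l\,z^{-l-1}}{g(x)}\,\partial_z . \label{jetv}
\end{equation}
By partial fractions, the $n$ functions of $x$ occurring here form a basis of the space of all $\pi/f$ with $\deg\pi<n$. Hence $\xi=P/f$ for a frame $Y_s$.

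Let $u\partial_z$ be a holomorphic vector field near $a$ that vanishes to order at least $\nu_a$. By (\ref{jetv}), $\Res_{x=a}u(x)\xi(x)dx$ corresponds to the jet of $u\partial_z$ at $a$ and to zero at the other points. Therefore
\[
\partial_{t_r}=-\sum_a\Res_{x=a}\frac{\partial w_a/\partial t_r}{w_a'}\,\xi(x)\,dx .
\]
So (\ref{G2}) says that $H_r=\sum_s\zeta_{rs}h_s$ with $\partial_{t_r}=\sum_s\zeta_{rs}Y_s$, as required.

\medskip\noindent\textbf{Identities for the kernel.}
For $\eta=s/g^2$, direct differentiation gives
\begin{gather}
\big(\cL_{v(x,\cdot)}\eta\big)(y)=\frac1{g(x)g(y)}\Big(\frac{s'(y)}{x-y}+\frac{2s(y)}{(x-y)^2}\Big), \label{Lv}\\
\delta\eta(x,y)=\frac1{g(x)g(y)}\Big(\frac{s'(x)+s'(y)}{x-y}-2\,\frac{s(x)-s(y)}{(x-y)^2}\Big). \label{delta}
\end{gather}
The right side of (\ref{delta}) vanishes if $s$ is a polynomial of degree at most two. For $\eta=v(\cdot,z)$ we have $s(x)=g(z)^2/(x-z)$ up to such a polynomial. It follows that
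\begin{equation}
v(x,z)v_z(y,z)-v(y,z)v_z(x,z)=\frac{g(z)^2(x-y)}{g(x)g(y)(x-z)^2(y-z)^2}=-\delta\big(v(\cdot,z)\big)(x,y). \label{vv}
\end{equation}
Formula (\ref{Lv}) also gives
\begin{equation}
\kappa(x,y):=\big(\cL_{v(x,\cdot)}v(\cdot,x)\big)(y)=\frac3{(y-x)^3}-\frac{g'(y)}{g(y)(y-x)^2}. \label{kappa}
\end{equation}
Since $\deg g\le2$, the function $v(x,z)-(x-z)^{-1}$ is affine in $z$. Its value at $z=x$ is $-g'(x)/g(x)$. In particular
\begin{equation}
\frac{v(x,\lambda_i)-\lambda_{ik}v_z(x,\lambda_i)-v(x,\lambda_k)}{\lambda_{ik}^2}=-\frac1{(x-\lambda_i)^2(x-\lambda_k)} . \label{dd}
\end{equation}

\begin{proof}[Proof of Theorem \ref{exist}]
We verify the conditions of Lemma \ref{basic}. Condition (a) is clear.

Let $E$ be the left side of (\ref{GT}). Its $z$-component vanishes by (\ref{vv}), so $E$ is a vector field on the space of times. By (\ref{jets}), each $Z(x)$ preserves the ideal generated by $w_a^{m_a}$, and hence $Ew_a=O(z_a^{m_a})$ for all $a$. By the isomorphism above, $E=0$. This proves (b) except for its $\lambda_i$- and $\lambda_j$-components.

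The $\lambda_i$-component of the left side of (b) is
\begin{equation}
\kappa(\lambda_i,\lambda_j)-X_jv_{ii}-v_{ii}\,\partial_iv_{ji}. \label{comp}
\end{equation}
For $v_{ii}=-\sum_{k\neq i}1/\lambda_{ik}$ we have
\[
X_jv_{ii}+v_{ii}\,\partial_iv_{ji}=\sum_{k\ne i}\frac{v(\lambda_j,\lambda_i)-\lambda_{ik}v_z(\lambda_j,\lambda_i)-v_{jk}}{\lambda_{ik}^2}.
\]
We use (\ref{dd}) for $k\ne j$ and evaluate the term $k=j$ directly. This gives
\begin{equation}
X_jv_{ii}+v_{ii}\,\partial_iv_{ji}=\frac1{\lambda_{ji}^2}\Big(-\sum_{k\ne i,j}\frac1{\lambda_{jk}}+\frac2{\lambda_{ji}}-\frac{g'(\lambda_j)}{g(\lambda_j)}-v_{jj}\Big)=\kappa(\lambda_i,\lambda_j). \label{diag}
\end{equation}
So (\ref{comp}) vanishes, as does $\partial_iV_j$. The $\lambda_j$-component follows by symmetry.

Condition (c) reads
\begin{equation}
\xi(x)\sigma(y)-\xi(y)\sigma(x)+\delta\sigma(x,y)=0. \label{cocycle}
\end{equation}
Near $a$ use the coordinates $(t,w)$ with $w=w_a$. Then $Z(x)=\xi(x)+u_x\partial_w$, where $u_x=Z(x)w_a=O(w^{m_a})$. The $w$-component of (\ref{GT}) is
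\[
\xi(x)u_y-\xi(y)u_x+\delta u(x,y)=u_y\,\partial_wu_x-u_x\,\partial_wu_y=O(w^{2m_a}),
\]
because the leading terms on the right cancel. Multiply by $q_a(w)\,dw$, take the residue at $w=0$ and sum over $a$. The result is (\ref{cocycle}).

To obtain (\ref{sigma2}), write $Z(x)w_a=\xi(x)w_a+v(x,z)w_a'$ in (\ref{sigma}). The first summand contributes a combination of the components of $\xi(x)$, which has the form $\pi/f$. For the second we use $\Res_{z=a}\varphi(z)\,dz/(x-z)=[\varphi]_a(x)$.
\end{proof}

We record a consequence of (\ref{sigma2}). The differential $\sigma\,dx^2$ is holomorphic outside $D$, and
\begin{equation}
\sigma\,dx^2-q_a(w_a)\,dw_a^2\quad\text{has a pole of order at most $m_a$ at $a$.} \label{polar}
\end{equation}

\begin{proof}[Proof of Theorem \ref{laxthm}]
Put $u(x)=v(\lambda_i,x)$ and $\beta(x)=\mu_i/(\lambda_i-x)$. For $\phi=2\psi'/\psi$, the equations (\ref{lin}) give $\phi'+\frac12\phi^2-N\phi+Q=0$ and $\cD_i\phi=(\beta-u\phi)'$. Cross-differentiation shows that they are compatible if and only if
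\begin{equation}
\cD_iN+(uN+u'-\beta)'=0,\qquad \cD_iQ+\cL_uQ+\beta''-N\beta'=0. \label{compat}
\end{equation}
On $\Sigma$ the operator $\cD_i$ acts as $[\Phi_i,\cdot\,]$. In particular $\cD_i\lambda_k=\delta_{ik}\mu_i+v_{ik}$. So the first equation says that
\[
uN+u'-\sum_k\frac{v_{ik}}{x-\lambda_k}
\]
is constant in $x$. This function is bounded at infinity and regular at the zeros of $g$ and at $\lambda_k$, $k\ne i$. It is also regular at $\lambda_i$, where
\[
u=-\frac1{x-\lambda_i}-\frac{g'(\lambda_i)}{g(\lambda_i)}+\cdots,\qquad N=\frac1{x-\lambda_i}-v_{ii}-\frac{g'(\lambda_i)}{g(\lambda_i)}+\cdots .
\]
Hence it is constant.

For the second equation, note that $Q$ is the restriction to $\Sigma$ of $\hat Q=W-\sigma$, where $W(x)=\xi(x)+\sum_kv(x,\lambda_k)\partial_k$. We claim that
\[
[\Phi_i,\hat Q]+\cL_u\hat Q=2v_z(x,\lambda_i)\,\Phi_i+\epsilon\mu_i,\qquad \epsilon=\kappa(\lambda_i,x)-Wv_{ii}-v_{ii}\,v_z(x,\lambda_i).
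\]
The terms quadratic in momenta agree by inspection. The coefficients of $p_r$ and of $\mu_k$, $k\ne i$, agree by (\ref{GT}). The terms free of momenta agree by (\ref{cocycle}). The coefficient of $\mu_i$ gives the stated $\epsilon$. By (\ref{kappa}) and (\ref{dd}),
\[
\epsilon=\kappa(\lambda_i,x)+\sum_{k\ne i}\frac1{(x-\lambda_i)^2(x-\lambda_k)}=\frac2{(x-\lambda_i)^3}+\frac{N(x)}{(x-\lambda_i)^2}.
\]
Thus $\epsilon\mu_i=N\beta'-\beta''$, and restriction to $\Sigma$ gives the second equation in (\ref{compat}). Since the matrix $\xi^r(\lambda_i)$ is invertible and independent of $x$, we can solve for the derivatives $d/dt_r$ and obtain (\ref{lax}).
\end{proof}

\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B}

Here we prove Lemmas \ref{times} and \ref{pot}. Let $Z$ be as in Lemma \ref{times}; this includes the families of Section \ref{s3}. Then $f(x)Z(x)$ is the sum of $f(z)(x-z)^{-1}\partial_z$ and a polynomial in $x$ of degree less than $n$. Take distinct nodes $x_1,\dots,x_n$ outside $D$, let $\ell_l$ be their Lagrange polynomials, and put $\omega(x)=\prod_l(x-x_l)$. Interpolation gives
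\begin{equation}
f(x)Z(x)=\sum_{l=1}^n\ell_l(x)f(x_l)Z(x_l)+\omega(x)\,\frac{f(z)}{\omega(z)(x-z)}\,\partial_z . \label{interp}
\end{equation}
For $x$ outside $D$ and different from the nodes, the last vector field has zero divisor exactly $D$ on $\mathbb P^1$, including the point at infinity.

\begin{proof}[Proof of Lemma \ref{times}]
Let $a$ be a point of $D$ at time $t^0$. Let $\mathcal M$ be the module of germs of vector fields at $(t^0,a)$ generated by the $Z(x)$, $x\in U_1$. Use the local parameter $z_a$, which in this paragraph and the next we denote by $z$. By (\ref{interp}), $\mathcal M$ has generators
\[
\nabla_r=\partial_{t_r}+b_r\partial_z\quad(r=1,\dots,n),\qquad \varphi\,\partial_z,
\]
where $\varphi$ is a local equation of $D$. Also by (\ref{interp}), $\mathcal M$ contains the derivatives $Z'(x)$. So (\ref{GT}) shows that $\mathcal M$ is closed under brackets. Its vertical elements are the multiples of $\varphi\partial_z$.

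Replace $z$ by the first integral of $\nabla_1$ that equals $z$ for $t_1=t_1^0$. Then $\nabla_1=\partial_{t_1}$, and $\partial_{t_1}\varphi$ and $\partial_{t_1}b_r$ are multiples of $\varphi$. Hence $\varphi$ is a unit times its restriction to $t_1=t_1^0$, and $b_r$ differs from its restriction by a multiple of $\varphi$. We may therefore take the generators independent of $t_1$. Repeating this for $t_2,\dots,t_n$, we obtain a coordinate $w_a(z,t)$, equal to $z_a$ at $t^0$, in which $\mathcal M$ is generated by the $\partial_{t_r}$ and $w_a^{m_a}\partial_{w_a}$. Consequently
\begin{equation}
Z(x)w_a=O(w_a^{m_a}), \label{inv}
\end{equation}
and at all nearby times $D$ consists of the points $w_a=0$ with the same multiplicities $m_a$.

Choose a divisor $D_0\le D$ of degree three at time $t^0$, and move one of its points to $\infty$ by a constant M\"obius transformation. Replacing $w_a$ by a function of $w_a$, we may again assume that $w_a=z_a$ at $t^0$. Next we apply a transformation $M_t$, with $M_{t^0}$ the identity, such that
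\begin{equation}
w_a=z_a+O(z_a^{\nu_a})\qquad\text{at the fixed points $a$ of $D_0$, for all $t$.} \label{norm}
\end{equation}
These are three equations on the three-dimensional M\"obius group. They are solvable by the implicit function theorem, because no nonzero holomorphic vector field on $\mathbb P^1$ vanishes on $D_0$.

The transformations preserve (\ref{inv}) and the polar part of $v(x,z)\partial_z$. By (\ref{inv}) and (\ref{norm}), $v(x,z)\partial_z$ now vanishes on $D_0$, so $v$ is the kernel (\ref{kernel}). If $v$ had this form from the start, then (\ref{inv}) gives $\xi(x)w_a=O(z_a^{\nu_a})$, so (\ref{norm}) holds without any M\"obius transformation.

Finally, expand $w_a$ at its zero and drop the terms of order at least $m_a$. (If $m_a=1$, take $w_a=z_a$.) This does not affect (\ref{inv}). The positions and the remaining coefficients define a map from $\cT$ to the space of times of Section \ref{s3}. By (\ref{inv}) and (\ref{jets}), it sends $\xi(x)$ to the field $\xi(x)$ defined there. These fields span the tangent spaces, so the map is a local biholomorphism. It is the required change of times.
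\end{proof}

\begin{proof}[Proof of Lemma \ref{pot}]
\emph{Step 1: rationality.} Let $i\neq j$. Suppose that $\sigma_i$ and $\sigma_j$, holomorphic on $U_i\times\cT$ and $U_j\times\cT$, satisfy
\begin{equation}
\xi(x)\sigma_j(y)-\xi(y)\sigma_i(x)+\big(\cL_{v(x,\cdot)}\sigma_j\big)(y)-\big(\cL_{v(y,\cdot)}\sigma_i\big)(x)=R(x,y), \label{inhom}
\end{equation}
where $R$ is rational and holomorphic on $U_i\times U_j$. Choose distinct nodes $x_0,\dots,x_n\in U_i$. By (\ref{interp}) there are functions $\gamma_l(t)$ with
\[
\sum_l\gamma_l\,\xi(x_l)=0,\qquad \sum_l\gamma_l\,v(x_l,z)=u(z):=\frac{f(z)}{\prod_{l=0}^n(z-x_l)} .
\]
The corresponding combination of the equations (\ref{inhom}) is
\begin{equation}
(\cL_u\sigma_j)(y)=\sum_l\gamma_l\Big(\xi(y)\sigma_i(x_l)+\big(\cL_{v(y,\cdot)}\sigma_i\big)(x_l)+R(x_l,y)\Big). \label{Lu}
\end{equation}
The right side is rational in $y$, with coefficients holomorphic in $t$. A different set of nodes gives a second such equation, with a function $\tilde u$ not proportional to $u$. Together they form a linear system for $\sigma_j'$ and $\sigma_j$ with determinant $2(u\tilde u'-u'\tilde u)\not\equiv0$. Hence $\sigma_j$ and its $t$-derivatives are rational in $y$. The same holds for $\sigma_i$.

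Thus (\ref{inhom}) is an identity of rational functions. Near a generic point of the diagonal its left side is
\begin{equation}
\frac{2\big(\sigma_j(y)-\sigma_i(y)\big)}{(x-y)^2}+O\big((x-y)^{-1}\big). \label{double}
\end{equation}

\emph{Step 2: the $e_i$ are equal.} Use (E2) to make all $v_{ii}$ zero. The $\lambda_i$-component of Lemma \ref{basic}(b) is then $\partial_iV_j=-e_ie_j\kappa(\lambda_i,\lambda_j)$. Integrating (\ref{kappa}), we find
\[
V_j=-e_j\big(\Theta_j+\sigma_j(\lambda_j,t)\big),\qquad \Theta_j=\sum_{k\ne j}e_k\Big(\frac3{2\lambda_{jk}^2}-\frac{g'(\lambda_j)}{g(\lambda_j)\lambda_{jk}}\Big).
\]
Fix the $\lambda_k$ with $k\ne i,j$ and put $x=\lambda_i$, $y=\lambda_j$. Condition (c), divided by $-e_ie_j$, takes the form (\ref{inhom}), with a rational $R$ that collects the terms containing $\Theta_i$ and $\Theta_j$. The most singular part of $v(x,y)\partial_y\Theta_j+2v_z(x,y)\Theta_j$ on the diagonal is $6e_i(x-y)^{-4}$. Therefore
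\[
R=\frac{6(e_j-e_i)}{(x-y)^4}+O\big((x-y)^{-3}\big).
\]
Comparison with (\ref{double}) gives $e_i=e_j$. By (E4) we may assume that all $e_i=1$.

\emph{Step 3: the poles of the potential.} Now use (E2) to make $v_{ii}=-\sum_{k\ne i}1/\lambda_{ik}$. By (\ref{comp}) and (\ref{diag}), condition (b) gives $V_j=-\sigma_j(\lambda_j,t)$ for some new functions $\sigma_j$. Condition (c) is (\ref{inhom}) with $R=0$. By Step 1 and (\ref{double}), all $\sigma_j$ are one rational function $\sigma$, which satisfies (\ref{cocycle}).

Let $b\in\mathbb P^1$ have multiplicity $m\ge0$ in $D$, and choose the nodes different from $b$. The right side of (\ref{Lu}) is a combination of the functions $\xi^r(y)$, $v(y,x_l)$ and $v_z(y,x_l)$. As a quadratic differential it has a pole of order at most $m$ at $b$. The field $u\partial_z$ vanishes there to order exactly $m$. If $\sigma\,dy^2$ has a pole of order $K$ at $b$, then $\cL_u\sigma$ begins with a nonzero multiple of $(2m-K)z_b^{m-K-1}$. For $K>2m$ this is a pole of order greater than $m$, a contradiction. So the poles of $\sigma\,dy^2$ are bounded by $2D$.

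\emph{Step 4: the dependence on times.} Near a point $a$ of $D$ write $\sigma\,dy^2=q(w,t)\,dw^2$ with $w=w_a$, and put $u_x=Z(x)w_a=O(w^{m_a})$. The chain rule gives
\[
\Big(\xi(x)\sigma(y)+\big(\cL_{v(x,\cdot)}\sigma\big)(y)\Big)dy^2=\big(\xi(x)q+\cL_{u_x}q\big)\,dw^2,
\]
where on the right $\xi(x)$ acts at fixed $w$. By (\ref{cocycle}), the left side has a pole of order at most $m_a$ at $a$. So has $\cL_{u_x}q$, because $q=O(w^{-2m_a})$ and the terms of order $w^{-m_a-1}$ cancel. Hence $\xi(x)q=O(w^{-m_a})$ for all $x$. This means that the coefficients $c_{a,j}$ of $w^{-j}$ in $q$, for $m_a<j\le2m_a$, are constant.

Let $\sigma_c$ be the function (\ref{sigma}) built from these constants. By (\ref{polar}), the poles of $(\sigma-\sigma_c)dx^2$ are bounded by $D$. Therefore $\sigma-\sigma_c=\alpha(\xi(x))$ for a one-form $\alpha$ on $\cT$. This difference satisfies (\ref{cocycle}), and $\delta\xi(x,y)=-[\xi(x),\xi(y)]$ by (\ref{GT}). So $d\alpha(\xi(x),\xi(y))=0$ for all $x,y$, and $\alpha$ is closed. Transformation (E2) with $dS=-\alpha$ replaces $\sigma$ by $\sigma_c$.
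\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} I. Androulidakis, G. Skandalis, The holonomy groupoid of a singular foliation, J. Reine Angew. Math. 626 (2009), 1--37.
\bibitem{BS} A. Beilinson, V. Schechtman, Determinant bundles and Virasoro algebras, Comm. Math. Phys. 118 (1988), 651--701.
\bibitem{I} M. B\l aszak, K. Marciniak, Z. Doma\'nski, Systematic construction of non-autonomous Hamiltonian equations of Painlev\'e-type. I. Frobenius integrability, arXiv:2001.02881.
\bibitem{II} M. B\l aszak, Z. Doma\'nski, K. Marciniak, Systematic construction of non-autonomous Hamiltonian equations of Painlev\'e-type. II. Isomonodromic Lax representation, arXiv:2201.04842.
\bibitem{III} M. B\l aszak, K. Marciniak, Systematic construction of non-autonomous Hamiltonian equations of Painlev\'e-type. III. Quantization, arXiv:2205.07327.
\bibitem{BMS} M. B\l aszak, K. Marciniak, A. Sergyeyev, Deforming Lie algebras to Frobenius integrable non-autonomous Hamiltonian systems, arXiv:1712.08155.
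\bibitem{Dub} J. Dub\'edat, Commutation relations for Schramm--Loewner evolutions, Comm. Pure Appl. Math. 60 (2007), 1792--1847.
\bibitem{Gar} R. Garnier, Sur des \'equations diff\'erentielles du troisi\`eme ordre dont l'int\'egrale g\'en\'erale est uniforme et sur une classe d'\'equations nouvelles d'ordre sup\'erieur dont l'int\'egrale g\'en\'erale a ses points critiques fixes, Ann. Sci. \'Ecole Norm. Sup. 29 (1912), 1--126.
\bibitem{IKSY} K. Iwasaki, H. Kimura, S. Shimomura, M. Yoshida, From Gauss to Painlev\'e, Vieweg, 1991.
\bibitem{Kim} H. Kimura, The degeneration of the two dimensional Garnier system and the polynomial Hamiltonian structure, Ann. Mat. Pura Appl. 155 (1989), 25--74.
\bibitem{Kom} A. Komyo, Description of generalized isomonodromic deformations of rank two linear differential equations using apparent singularities, arXiv:2003.08045.
\bibitem{MA} O. Marchal, M. Alameddine, Hamiltonian representation of isomonodromic deformations of twisted rational connections: The Painlev\'e 1 hierarchy, arXiv:2302.13905.
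\bibitem{MOA} O. Marchal, N. Orantin, M. Alameddine, Hamiltonian representation of isomonodromic deformations of general rational connections on $\mathfrak{gl}_2(\mathbb C)$, arXiv:2212.04833.
\bibitem{MB} K. Marciniak, M. B\l aszak, Non-homogeneous hydrodynamic systems and quasi-St\"ackel Hamiltonians, arXiv:1706.02873.
\bibitem{Mar} V. G. Marikhin, On three-dimensional quasi-St\"ackel Hamiltonians, arXiv:1312.4081.
\bibitem{MS} V. G. Marikhin, V. V. Sokolov, On quasi-St\"ackel Hamiltonians, Russian Math. Surveys 60 (2005), 981--983.
\bibitem{Od} A. Odesskii, Deformations of complex structures on Riemann surfaces and integrable structures of Whitham type hierarchies, arXiv:1505.07779.
\bibitem{PS} A. V. Petukhov, S. J. Sierra, The Poisson spectrum of the symmetric algebra of the Virasoro algebra, Compos. Math. 159 (2023), 933--984.
\end{thebibliography}

\end{document}
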